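\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{chunk}[theorem]{}

\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\CC}{\operatorname{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vp}{\varphi}
\newcommand{\bu}{\bullet}
\newcommand{\lotimes}{\otimes^{\mathsf L}}

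\title[Derived de Rham cohomology and complete intersections]{Derived de Rham cohomology and complete intersections in prime residual characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that derived de Rham cohomology detects the complete intersection property in any one negative degree. Namely, if a finite type map of noetherian rings fails to be complete intersection at a prime of residual characteristic $p>0$, then its derived de Rham complex has cohomology in every negative degree, and so do its Hodge and $p$-adic completions. No assumption is made on flat dimension or on liftings of Frobenius. It follows that the comparison map from derived de Rham to crystalline cohomology is an isomorphism only for local complete intersections. The classes are obtained by decomposing divided powers according to their base $p$ digits.
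\end{abstract}

\maketitle

\section*{Introduction}

This article is about the derived de Rham complex $\dR_{S/R}$ of a finite type map $\vp\colon R\to S$ of commutative noetherian rings. Illusie~\cite{Illusie} defined it by resolving $S$ by polynomial $R$-algebras and totalizing their de Rham complexes; see Section~\ref{s:dR}. The resolution extends in the homological direction, so $\dR_{S/R}$ may have cohomology in negative degrees.

When $\vp$ is locally complete intersection this does not happen. Indeed, extending work of Illusie, Bhatt~\cite[Theorem~3.27]{Bhatt:padic} proved that for such maps of flat $\ZZ/p^m$-algebras $\dR_{S/R}$ computes crystalline cohomology. This theorem underlies many uses of derived de Rham cohomology in $p$-adic Hodge theory. The problem we settle is whether its hypothesis is necessary: can the derived de Rham complex of a map that is not complete intersection agree with crystalline cohomology, or even be bounded?

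The corresponding problem for the cotangent complex was raised by Quillen~\cite{Quillen:1970}. Avramov~\cite{Avramov} proved that a map of finite flat dimension whose Andr\'e--Quillen homology functors eventually vanish is locally complete intersection, and Briggs and Iyengar~\cite{BI} showed that vanishing in one positive degree is enough. Recently Sch\"urg~\cite{Schurg} proved, in positive characteristic, Quillen's conjecture for maps of possibly infinite flat dimension.

Much less was known for $\dR_{S/R}$. If $R$ contains $\QQ$, then $\dR_{S/R}\simeq R$ for every $S$. In characteristic $p$, Bhatt~\cite[Example~3.21]{Bhatt:padic} found algebras with unbounded derived de Rham cohomology. His method needs a lifting to $\ZZ/p^2$ together with Frobenius, which splits $\dR_{S/R}$ into exterior powers of the cotangent complex. Without such a lifting the exterior powers can cancel against each other, and we know of no earlier result covering general maps. Our main theorem gives a complete answer.

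\begin{introthm}\label{thmA}
For a finite type map $\vp\colon R\to S$ of noetherian rings, the following are equivalent:
\begin{enumerate}
\item $\vp$ is complete intersection at each prime of $S$ of positive residual characteristic;
\item $\HH^{-n}(\dR_{S/R})=0$ for all $n\geqslant1$;
\item $\HH^{-n}(\dR_{S/R})=0$ for some $n\geqslant1$.
\end{enumerate}
If $\vp$ is not complete intersection at some prime containing $p$, then the Hodge completion of $\dR_{S/R}$ also has cohomology in every negative degree. So do the derived reductions modulo $p$ and the derived $p$-completions of both complexes.
\end{introthm}

Unlike the theorems of Avramov and of Briggs and Iyengar, Theorem~\ref{thmA} does not ask that $\vp$ have finite flat dimension. Its last part should be compared with the situation over $\mathbb C$, where the Hodge completion computes singular cohomology however bad the singularities are~\cite{Bhatt:completions}. A first consequence is the converse to Bhatt's comparison theorem.

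\begin{introthm}\label{thmB}
Let $\vp\colon R\to S$ be a finite type map of flat noetherian $\ZZ/p^m$-algebras. The comparison map $\dR_{S/R}\to \mathrm R\Gamma_{\mathrm{crys}}(S/R)$ is a quasi-isomorphism if and only if $\vp$ is locally complete intersection.
\end{introthm}

Consequences for prismatic cohomology and for projective varieties are given in Section~\ref{s:applications}. All of these results come from the following description of the surjective case, which is part of Theorem~\ref{t:exterior}.

\begin{introthm}\label{thmC}
Let $P\to S$ be a surjective map of noetherian local rings of residual characteristic $p>0$ that is not complete intersection. There are classes $\omega_1,\omega_2,\ldots$ in $\HH^{-1}(\dR_{S/P})$ such that
\[
\omega_{i_1}\omega_{i_2}\cdots\omega_{i_n}\neq0\quad\text{whenever}\quad i_1<i_2<\dots<i_n\,.
\]
For each $n\geqslant1$ the module $\HH^{-n}(\dR_{S/P})$ is not finitely generated over $\HH^0(\dR_{S/P})$.
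\end{introthm}

The idea behind Theorem~\ref{thmC} is taken from DeBellevue and Pollitz~\cite{DP}. They replace one divided power variable $y$ by a tower of polynomial variables $y_0,y_1,\ldots$ with relations $y_j^p=py_{j+1}$, where $y_j$ is a unit multiple of $y^{(p^j)}$. The decomposition itself goes back to Cartan~\cite{Cartan}. In~\cite{DP} it makes a single variable of an acyclic closure responsible for infinitely many deviations, and thereby characterizes complete intersections among closed maps with no hypothesis on projective dimension.

We use the tower twice. The tower on one non-Koszul relation among the generators of the kernel of $P\to S$ supplies infinitely many chains of degree one, but these are not cycles. The towers on the generators themselves supply multipliers which force enough base $p$ carries to correct those chains to cycles. Multipliers taken from different levels of the towers have nonzero product, and this is what keeps the products of the $\omega_i$ from vanishing. Long nonzero products and divided power operations also play a central role in the work of Avramov~\cite{Avramov} and Turner~\cite{Turner} on Quillen's conjectures.

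\section{Resolutions and de Rham complexes}\label{s:dR}

All rings are commutative. From now on complexes are indexed homologically, so that $\HH_n=\HH^{-n}$ and differential $i$-forms have degree $-i$.

\begin{chunk}\label{c:simplicial}
The chain complex of a simplicial module $M_\bu$ is denoted $\CC(M_\bu)$, and its homology $\HH(M_\bu)$. For a simplicial ring $A_\bu$ the shuffle product makes $\HH(A_\bu)$ a graded-commutative algebra. We use the following fact from~\cite[II.6]{Quillen:HA}: if $F_\bu$ is a simplicial $A_\bu$-module with each $F_n$ flat and $\HH(F_\bu)=0$, then $\HH(F_\bu\otimes_{A_\bu}M_\bu)=0$ for every simplicial $A_\bu$-module $M_\bu$.

The totalization of a simplicial cochain complex $M^*_\bu$ is always formed with direct sums:
\[
\Tot(M^*_\bu)_m=\bigoplus_{n-i=m}M^i_n\,.
\]
It commutes with increasing unions. Filtering by simplicial degree shows that a map which is a quasi-isomorphism for each $n$ induces a quasi-isomorphism on totalizations.
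\end{chunk}

\begin{chunk}\label{c:resolution}
Let $P$ be a noetherian ring, $I=(f_1,\dots,f_c)$ an ideal, and $S=P/I$. By a \emph{resolution} of $S$ over $P$ we mean a simplicial $P$-algebra $S_\bu$ with $\HH(S_\bu)=S$, in which $S_n=P[X_n]$ for finite sets $X_n$, the set $X_0$ is empty, and degeneracies take variables to variables. Resolutions exist, and any two are homotopy equivalent. One may arrange that
\begin{equation}\label{e:degreeone}
S_1=P[x_1,\dots,x_c]\quad\text{with}\quad d_0(x_k)=0\quad\text{and}\quad d_1(x_k)=f_k\,;
\end{equation}
see~\cite[Section~4]{Iyengar}.

Suppose $P$ is local with residue field $k$ and $I\ne P$. The Andr\'e--Quillen homology $\operatorname{D}_2(S/P;k)=\HH_2(\Omega^1_{S_\bu/P}\otimes_{S_\bu}k)$ is zero if and only if $I$ is generated by a regular sequence~\cite[VI.25]{Andre}. In this case $P\to S$ is called complete intersection.
\end{chunk}

\begin{chunk}\label{c:dR}
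Let $\vp\colon R\to S$ be a finite type map of noetherian rings, and factor it through a surjection $P=R[t_1,\dots,t_e]\to S$ with kernel $I$. The map $\vp$ is \emph{complete intersection at} a prime $\fq$ of $S$ if $P_\fp\to S_\fq$ is complete intersection, where $\fp$ is the preimage of $\fq$. This does not depend on the factorization.

For a resolution $S_\bu$ of $S$ over $P$, the derived de Rham complexes are
\[
\dR_{S/R}=\Tot(\Omega^*_{S_\bu/R})\quad\text{and}\quad \dR_{S/P}=\Tot(\Omega^*_{S_\bu/P})\,.
\]
The Hodge filtration $\Fil^N$ consists of the forms of degree at least $N$, and the Hodge completion is $\varprojlim_N\dR_{S/R}/\Fil^N$. Up to filtered homotopy equivalence these complexes do not depend on the choices. The complex $\dR_{S/P}$ is $P$-linear, and together with its filtration it commutes with localization of $P$.

For a complex $C$ we write $C/p^m$ for the mapping cone of multiplication by $p^m$ on $C$. The derived $p$-completion of $C$ is the homotopy limit of the complexes $C/p^m$, formed as the usual shifted cone of an endomorphism of $\prod_m C/p^m$.
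\end{chunk}

\begin{chunk}\label{c:poincare}
We write $B\langle w_1,\dots,w_m\rangle$ for the algebra of divided power polynomials over a ring $B$, and $w^{(\alpha)}=\prod_k w_k^{(\alpha_k)}$ for its monomials. Its de Rham complex is
\[
B\langle w_1,\dots,w_m\rangle\otimes_B\textstyle\bigwedge_B(dw_1,\dots,dw_m)\quad\text{with}\quad d(w_k^{(j)})=w_k^{(j-1)}dw_k\,.
\]
Give $w_k^{(j)}$ weight $j$ and $dw_k$ weight $1$. The summands of positive weight are contractible over $B$: this is clear for one variable, and the general case is a tensor product. We refer to this as the Poincar\'e lemma.
\end{chunk}

The first lemma will reduce Theorem~\ref{thmA} to surjective maps. In the setting of \ref{c:dR}, put $A=\Omega^*_{P/R}$. Then $\dR_{S/R}$ is a dg $A$-module, and $\dR_{S/R}\otimes_AP=\dR_{S/P}$. Let
\[
E=A\langle\xi_1,\dots,\xi_e\mid \partial\xi_i=dt_i\rangle
\]
be obtained by adjoining divided power variables of degree zero. Let $\epsilon\colon E\to P$ be the map of dg $A$-algebras that sends each $\xi_i^{(j)}$ with $j>0$ to zero.

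\begin{lemma}\label{l:base}
The map $\dR_{S/R}\otimes_AE\to\dR_{S/P}$ induced by $\epsilon$ is a quasi-isomorphism. If $C$ is a dg $A$-module with $\HH_n(C)=0$ for some $n$, then $\HH_n(C\otimes_AE)=0$.
\end{lemma}

\begin{proof}
The elements $t_i-\xi_i$ are cycles, and $E$ is the de Rham complex of the divided power polynomial algebra on $\xi_1,\dots,\xi_e$ over $R[t_1-\xi_1,\dots,t_e-\xi_e]$. By the Poincar\'e lemma, $\epsilon$ is an $R$-linear homotopy equivalence. In simplicial degree $j$ one has $\Omega^*_{S_j/R}=\Omega^*_{R[X_j]/R}\otimes_RA$, so the map in question is $\Omega^*_{R[X_j]/R}\otimes_R\epsilon$. The first claim follows from \ref{c:simplicial}.

The complex $C\otimes_AE$ is the union of the subcomplexes $C_b=\bigoplus_{|\beta|\leqslant b}C\xi^{(\beta)}$, and each $C_b/C_{b-1}$ is a direct sum of unshifted copies of $C$. By induction $\HH_n(C_b)=0$ for all $b$, which gives the second claim.
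\end{proof}

\section{Divided powers and base \texorpdfstring{$p$}{p} digits}\label{s:digits}

In this section $p$ is a prime number and $k$ is a field of characteristic $p$.

\begin{chunk}\label{c:tower}
Let $y$ be a divided power variable over $k$, and set $y_j=y^{(p^j)}$. If $m=\sum_jm_jp^j$ is a base $p$ expansion, then $y^{(m)}$ is a unit multiple of $\prod_jy_j^{m_j}$, by Lucas' theorem. Hence
\[
k\langle y\rangle\cong k[y_0,y_1,y_2,\ldots]/(y_0^p,y_1^p,y_2^p,\ldots)\,.
\]
This is the reduction to $k$ of the tower in \cite[Lemmas~2.3 and~3.5]{DP}. We call $y_j$ its $j$th \emph{level}.
\end{chunk}

\begin{notation}\label{n:theta}
For a $k$-space $V$ with free divided power algebra $\Gamma(V)$, set
\[
\Theta(V)=\Gamma(V)/V\Gamma(V)\,.
\]
This is a functor to $k$-algebras, graded by the weight in which $v^{(m)}$ has weight $m$, and $\Theta(V\oplus V')=\Theta(V)\otimes_k\Theta(V')$. Given a basis of $V$, the algebra $\Theta(V)$ is the tensor product of the towers on the basis elements with level zero removed.

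Let $B_\bu$ be the simplicial $k$-space whose normalized complex is a line $ky$ placed in degree one. Thus $B_0=0$ and $B_1=ky$. For $m>0$ both faces of $y^{(m)}\in\Theta(B_1)$ are zero, so it defines a class $[y^{(m)}]$ in $\HH_1(\Theta(B_\bu))$.
\end{notation}

\begin{lemma}\label{l:products}
For each $n\geqslant1$ the products $[y^{(p^{j_1})}]\cdots[y^{(p^{j_n})}]$ with $1\leqslant j_1<\dots<j_n$ are linearly independent in $\HH_n(\Theta(B_\bu))$.
\end{lemma}

\begin{proof}
One has $B_n=k^n$, and the faces delete an outer coordinate or add two adjacent ones. Therefore $\Theta(B_\bu)$ is the simplicial bar construction on the augmented algebra $\Theta(ky)$. By \ref{c:tower}, the quotient of $\Theta(ky)$ by the square of its augmentation ideal is $k\oplus Y$, where $Y$ has basis $y_1,y_2,\ldots$. The normalized bar complex of $k\oplus Y$ is $\bigoplus_nY^{\otimes n}$ with zero differential. In it the given shuffle products map to the alternating sums
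\[
\sum_{\pi}\operatorname{sgn}(\pi)\,y_{j_{\pi(1)}}\otimes\dots\otimes y_{j_{\pi(n)}}\,,
\]
and these are linearly independent.
\end{proof}

The next lemma holds over the integers. It produces the multipliers mentioned in the introduction.

\begin{lemma}\label{l:carry}
Let $c\geqslant1$, and let $u$ and $q$ be powers of $p$ with $q>cu$. Over the polynomial ring $\ZZ[a_1,\dots,a_c]$ consider the following elements of $\ZZ[a_1,\dots,a_c]\langle x_1,\dots,x_c\rangle$:
\[
r=\sum_{k=1}^ca_kx_k\quad\text{and}\quad\sigma=\prod_{k=1}^cx_k^{(q^2-u)}\,.
\]
There is an element $b$ of this algebra with $\sigma r^{(q)}=br$.
\end{lemma}

\begin{proof}
We claim that $q$ divides $\sigma r^{(q-1)}$. Since $r^{(q-1)}=\sum_{|\alpha|=q-1}a^\alpha x^{(\alpha)}$, it is enough to show that $q$ divides $\sigma x^{(\alpha)}$ when $|\alpha|=q-1$. As $q>cu$, there is an index $k$ with $u\leqslant\alpha_k<q$. The coefficient of the monomial $\sigma x^{(\alpha)}$ has the factor $\binom{q^2-u+\alpha_k}{\alpha_k}$, whose $p$-adic valuation is
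\[
\sum_{i\geqslant1}\left(\left\lfloor\frac{q^2-u+\alpha_k}{p^i}\right\rfloor-\left\lfloor\frac{q^2-u}{p^i}\right\rfloor-\left\lfloor\frac{\alpha_k}{p^i}\right\rfloor\right).
\]
Every summand is nonnegative. If $q\leqslant p^i\leqslant q^2$, then $q^2-u$ and $\alpha_k$ leave remainders $p^i-u$ and $\alpha_k$ modulo $p^i$. Their sum is at least $p^i$, so the $i$th summand is $1$. There are more than $\log_pq$ such indices $i$, and the claim follows.

Write $\sigma r^{(q-1)}=qb$. Then $qbr=\sigma r^{(q-1)}r=q\sigma r^{(q)}$, and we may cancel $q$ because the algebra is torsion-free.
\end{proof}

\section{Comparison with divided power envelopes}\label{s:comparison}

Throughout this section $P$ is a noetherian ring, $S=P/I$, and $S_\bu$ is a resolution of $S$ over $P$. We replace $\dR_{S/P}$ by a simplicial ring in which one can compute. That $\dR_{S/P}$ is a derived divided power envelope is known; see \cite[Corollary~3.40]{Bhatt:padic} and~\cite{Mao}. We include a proof for the integral model needed here. It follows Bhatt's argument with the conjugate filtration.

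\begin{construction}\label{con:envelope}
Let $Q_\bu$ be the d\'ecalage of $S_\bu$. That is, $Q_n=S_{n+1}$, with faces $d'_i=d_{i+1}$ and degeneracies $s'_i=s_{i+1}$. The omitted degeneracy $s_0$ makes the augmentation $d_1\colon Q_0\to S_0=P$ a homotopy equivalence of simplicial $P$-algebras $Q_\bu\to P$. In particular $\HH(\Omega^i_{Q_\bu/P})=0$ for $i>0$.

The omitted face is a surjective simplicial map $d_0\colon Q_\bu\to S_\bu$. Let $J_\bu$ be its kernel. If $S_n$ is embedded in $Q_n$ by $s_0$, then $Q_n=S_n[\mathbf w]$ and $J_n=(\mathbf w)$, where $\mathbf w$ is the set of elements $x-s_0d_0(x)$ with $x\in X_{n+1}\setminus s_0(X_n)$. The divided power envelope of $J_n$ in $Q_n$ is thus
\[
D_n=S_n\langle\mathbf w\rangle\,.
\]
Envelopes are functorial, so these rings form a simplicial $P$-algebra $D_\bu$ whose structure maps preserve divided powers. Write $J_n^{[N]}\subseteq D_n$ for the ideal spanned by the monomials $w^{(\alpha)}$ with $|\alpha|\geqslant N$. It is generated by the products $g_1^{(m_1)}\cdots g_s^{(m_s)}$ with $g_i\in J_n$ and $\sum m_i\geqslant N$, so $J_\bu^{[N]}$ is a simplicial ideal.

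The ring $D_n$ has the connection over $P$ determined by $\nabla(g^{(m)})=g^{(m-1)}dg$ for $g\in J_n$. Set
\[
T=\Tot(D_\bu\otimes_{Q_\bu}\Omega^*_{Q_\bu/P})\,,
\]
and let $\Fil^NT$ be given by $J_\bu^{[N-i]}\otimes\Omega^i$ on $i$-forms. There are maps of filtered dg $P$-algebras
\[
\dR_{S/P}\xleftarrow{\ \rho\ }T\xrightarrow{\ \tau\ }\CC(D_\bu)\,,
\]
where $\rho$ is induced by $D_\bu\to S_\bu$ and $\tau$ discards the forms of positive degree.
\end{construction}

\begin{lemma}\label{l:comparison}
The map $\rho$ is a quasi-isomorphism, as is its restriction to each $\Fil^N$. The map $\tau$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
In simplicial degree $n$, the complex $T$ is the tensor product over $P$ of $\Omega^*_{S_n/P}$ with the de Rham complex of $P\langle\mathbf w\rangle$. Its filtration is by the sum of the form degree in the first factor and the weight in the second. The claims about $\rho$ follow from the Poincar\'e lemma and \ref{c:simplicial}.

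The kernel of $\tau$ is an increasing union of bounded complexes of free $P$-modules. By \cite[Lemma~2.12]{Neeman}, it is acyclic provided it becomes so after tensoring with each residue field of $P$. The construction commutes with base change. So we may replace $P$ by a field $\kappa$, retaining only that $S_\bu$ is a simplicial polynomial algebra with $S_0=\kappa$. If $\kappa$ has characteristic zero, then $D_\bu=Q_\bu$, and the units $\kappa\to T$ and $\kappa\to\CC(D_\bu)$ are both quasi-isomorphisms.

Suppose $\kappa$ has characteristic $\ell>0$. Let $Q'_n\subseteq Q_n$ be the $\kappa$-subalgebra generated by the $\ell$th powers. It is the Frobenius twist of $Q_n$, so $Q'_\bu$ is also homotopy equivalent to $\kappa$. Thus $Q_\bu/Q'_\bu$ and $\Omega^i_{Q'_\bu/\kappa}$ for $i>0$ are acyclic and degreewise free over $Q'_\bu$.

Let $G_b\subseteq D_\bu$ be the simplicial $Q_\bu$-submodule generated by the products $g_1^{(m_1)}\cdots g_s^{(m_s)}$ with $g_i\in J_\bu$ and $\sum m_i\leqslant b$, and put $G_{-1}=0$. These submodules exhaust $D_\bu$ and are stable under $\nabla$. It therefore suffices to prove, for each $M=G_b/G_{b-1}$, that
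\[
\tau\colon\Tot(M\otimes_{Q_\bu}\Omega^*_{Q_\bu/\kappa})\to\CC(M)
\]
is a quasi-isomorphism.

In each simplicial degree $M$ is generated by horizontal elements, so its $\ell$-curvature is zero. Write $M^\nabla$ for the horizontal elements. Cartier descent and the Cartier isomorphism \cite[Theorems~5.1 and~7.2]{Katz} give natural isomorphisms
\[
M\cong Q_\bu\otimes_{Q'_\bu}M^\nabla\quad\text{and}\quad \HH^i(M\otimes\Omega^*_{Q_\bu/\kappa})\cong \Omega^i_{Q'_\bu/\kappa}\otimes_{Q'_\bu}M^\nabla\,,
\]
where cohomology is taken in the de Rham direction. For $i>0$ the last simplicial module is acyclic by \ref{c:simplicial}. Filtering by canonical truncations in the de Rham direction, we see that $\CC(M^\nabla)\to\Tot(M\otimes\Omega^*_{Q_\bu/\kappa})$ is a quasi-isomorphism. Its composite with $\tau$ is the inclusion of $\CC(M^\nabla)$ in $\CC(M)$. The cokernel of this inclusion comes from $(Q_\bu/Q'_\bu)\otimes_{Q'_\bu}M^\nabla$, which is acyclic by \ref{c:simplicial} again.
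\end{proof}

The model also handles the complete intersection case, which we record in the form needed for Theorem~\ref{thmA}.

\begin{lemma}\label{l:ci}
Assume that $P$ contains $\QQ$, or that $I=P$, or that $I$ is generated by a regular sequence. Then $\HH_n(\dR_{S/P})=0$ for $n\neq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:comparison} we may consider $\HH_n(D_\bu)$ with $n\geqslant1$. If $P$ contains $\QQ$, then $D_\bu=Q_\bu$ and there is nothing to prove. In general the same observation shows that $\HH_n(D_\bu)$ is a torsion group.

In the remaining cases let $f=f_1,\dots,f_c$ be the sequence $1$ or a regular sequence generating $I$, and regard $P$ as an algebra over $\ZZ[x]=\ZZ[x_1,\dots,x_c]$ by $x_k\mapsto f_k$. The bar construction $S_n=\ZZ\otimes\ZZ[x]^{\otimes n}\otimes P$ is a resolution of $S$. For this resolution $D_n=\ZZ\langle x\rangle\otimes\ZZ[x]^{\otimes n}\otimes P$, so
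\[
\CC(D_\bu)\simeq\ZZ\langle x\rangle\lotimes_{\ZZ[x]}P\,.
\]
Let $\ell$ be a prime number. By \ref{c:tower}, the algebra $\FF_\ell\langle x\rangle$ is free over $\ZZ[x]/(\ell,x_1^\ell,\dots,x_c^\ell)$. Hence $\CC(D_\bu)/\ell$ is quasi-isomorphic to a direct sum of copies of the Koszul complex of $P$ on $\ell,f_1^\ell,\dots,f_c^\ell$. This has no homology in degrees above one. Since $\HH_{n+1}(\CC(D_\bu)/\ell)$ surjects onto the elements of $\HH_n(D_\bu)$ killed by $\ell$, the torsion group $\HH_n(D_\bu)$ is zero for $n\geqslant1$.
\end{proof}

\section{Classes of degree one and their products}\label{s:classes}

In this section $(P,\m,k)$ is a noetherian local ring, $k$ has characteristic $p>0$, and $I\subseteq\m$ is an ideal that is not generated by a regular sequence. Fix minimal generators $f_1,\dots,f_c$ of $I$ and a resolution of $S=P/I$ satisfying \eqref{e:degreeone}. We keep the notation of Construction~\ref{con:envelope}. In particular,
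\[
J_0=(x_1,\dots,x_c)\quad\text{and}\quad D_0=P\langle x_1,\dots,x_c\rangle\,.
\]

\begin{chunk}\label{c:detect}
View $k$ as an algebra over $Q_\bu$ through $Q_\bu\to S_\bu\to S\to k$. Set $V_\bu=J_\bu\otimes_{Q_\bu}k$, and write $\bar g$ for the image in $V_n$ of $g\in J_n$. The variables $\mathbf w$ give a basis of $V_n$, and so
\[
D_n\otimes_{Q_n}k=k\langle\mathbf w\rangle/(\mathbf w)=\Theta(V_n)\,.
\]
Let $\theta\colon D_n\to\Theta(V_n)$ be the resulting ring map. If $g=\sum_k h_kw_k$ with $h_k\in Q_n$, then $g^{(m)}=\sum_{|\alpha|=m}h^\alpha w^{(\alpha)}$. It follows that
\[
\theta(g^{(m)})=\bar g^{(m)}\quad\text{for all }g\in J_n\text{ and }m\geqslant0\,.
\]
This formula does not involve coordinates, so $\theta\colon D_\bu\to\Theta(V_\bu)$ is a map of simplicial rings. It takes $J_\bu^{[N]}$ into the part of weight at least $N$.
\end{chunk}

\begin{lemma}\label{l:relation}
There exist $a_1,\dots,a_c\in\m$, an element $z\in J_1$ with
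\[
d'_0(z)=0\quad\text{and}\quad d'_1(z)=\sum_{k=1}^ca_kx_k\,,
\]
and a map of simplicial $k$-spaces $\lambda\colon V_\bu\to V_0\oplus B_\bu$, with $V_0$ regarded as constant, such that $\lambda$ is the identity in degree zero and $\lambda(\bar z)=(0,y)$.
\end{lemma}

\begin{proof}
There is a degreewise split exact sequence
\[
0\to V_\bu\to\Omega^1_{Q_\bu/P}\otimes_{Q_\bu}k\to\Omega^1_{S_\bu/P}\otimes_{S_\bu}k\to0\,.
\]
Its middle term is acyclic by \ref{c:simplicial}. Thus $\HH_1(V_\bu)\cong\operatorname{D}_2(S/P;k)$, and this is nonzero by \ref{c:resolution}.

The exact sequence $0\to J_\bu\to Q_\bu\to S_\bu\to0$ shows that the normalized complex of $J_\bu$ is a projective resolution of $I$ over $P$, with $x_k$ mapping to $f_k$. Choose a comparison map to it from the minimal free resolution $F$ of $I$, sending the basis of $F_0$ to $x_1,\dots,x_c$. This map is a homotopy equivalence. So $\HH_1(J_\bu\otimes_Pk)$ is spanned by the images $z$ of a basis of $F_1$. Each of them satisfies $d'_0(z)=0$ and $d'_1(z)=\sum a_kx_k$ with $a_k\in\m$.

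Let $\mathfrak n_\bu$ be the kernel of $Q_\bu\otimes_Pk\to k$. It is acyclic. The kernel of the surjection $J_\bu\otimes_Pk\to V_\bu$ is a quotient of $\mathfrak n_\bu\otimes_k(J_\bu\otimes_Pk)$, so its $\HH_0$ vanishes. Consequently $\HH_1(J_\bu\otimes_Pk)\to\HH_1(V_\bu)$ is surjective, and $\HH_0(V_\bu)=I/\m I$. By the first statement, one of the elements $z$ has nonzero class in $\HH_1(V_\bu)$. By the second, $\HH_0(V_\bu)$ has dimension $c=\dim_kV_0$, so the differential of the normalized complex of $V_\bu$ is zero in degree one.

Choose a linear functional on the normalized $1$-chains that kills the boundaries and takes the value $1$ on $\bar z$. With the identity of $V_0$ it defines a chain map to the normalized complex of $V_0\oplus B_\bu$. The Dold--Kan correspondence now gives $\lambda$.
\end{proof}

\begin{construction}\label{con:classes}
Fix $z$ and $\lambda$ as in Lemma~\ref{l:relation}, and put $r=d'_1(z)=\sum a_kx_k$. Define powers of $p$ recursively: $u_1=p$, the number $q_i$ is the least power of $p$ greater than $cu_i$, and $u_{i+1}=q_i^2$. Set
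\[
\sigma_i=\prod_{k=1}^cx_k^{(q_i^2-u_i)}\in D_0\,.
\]
Specializing Lemma~\ref{l:carry} gives $b_i\in D_0$ with $\sigma_ir^{(q_i)}=b_ir$. Define
\[
\omega_i=s'_0(\sigma_i)\,z^{(q_i)}-s'_0(b_i)\,z\in D_1\,.
\]
Since the faces preserve divided powers,
\[
d'_0(\omega_i)=0\quad\text{and}\quad d'_1(\omega_i)=\sigma_ir^{(q_i)}-b_ir=0\,.
\]
So $\omega_i$ is a cycle. We use the same symbol for its class in $\HH_1(D_\bu)$, and for the corresponding class in $\HH_1(\dR_{S/P})$ under Lemma~\ref{l:comparison}.
\end{construction}

The following result contains Theorem~\ref{thmC}.

\begin{theorem}\label{t:exterior}
Let $n\geqslant1$ and $i_1<\dots<i_n$. For all sufficiently large $N$, the product $\omega_{i_1}\cdots\omega_{i_n}$ has nonzero image under
\[
\HH_n(\dR_{S/P})\to\HH_n\bigl((\dR_{S/P}/\Fil^N)/p\bigr)\,.
\]
Furthermore, $\HH_n(\dR_{S/P})$ is not finitely generated over $\HH_0(\dR_{S/P})$.
\end{theorem}

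\begin{proof}
The composite $\Theta(\lambda)\theta$ is a map of simplicial rings $D_\bu\to\Theta(V_0)\otimes_k\Theta(B_\bu)$. It induces a map of graded algebras
\[
\psi\colon\HH(D_\bu)\to\Theta(V_0)\otimes_k\HH(\Theta(B_\bu))\,.
\]
The image of $z$ is $1\otimes y$, which is zero because $\Theta$ has no level zero. The image of $z^{(q_i)}$ is $1\otimes y^{(q_i)}$. Hence $\psi(\omega_i)=\theta(\sigma_i)\otimes[y^{(q_i)}]$, and
\begin{equation}\label{e:product}
\psi(\omega_{i_1}\cdots\omega_{i_n})=\theta(\sigma_{i_1})\cdots\theta(\sigma_{i_n})\otimes[y^{(q_{i_1})}]\cdots[y^{(q_{i_n})}]\,.
\end{equation}

The base $p$ digits of $q_i^2-u_i=u_{i+1}-u_i$ are $p-1$ in the positions $j$ with $u_i\leqslant p^j<u_{i+1}$, and zero elsewhere. By \ref{c:tower}, up to a unit,
\[
\theta(\sigma_i)=\prod_{k=1}^c\ \prod_{u_i\leqslant p^j<u_{i+1}}\bigl(\bar x_k^{(p^j)}\bigr)^{p-1}.
\]
Level zero does not occur, and different values of $i$ involve disjoint sets of levels. Therefore the first tensor factor in \eqref{e:product} is nonzero. By Lemma~\ref{l:products} the second factors are linearly independent as $i_1<\dots<i_n$ vary. In particular \eqref{e:product} is nonzero.

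If $\HH_n(D_\bu)$ were finitely generated over $\HH_0(D_\bu)$, its image under $\psi$ would lie in $\Theta(V_0)\otimes_kW$ for a finite dimensional subspace $W$ of $\HH_n(\Theta(B_\bu))$. Equation~\eqref{e:product} rules this out, which proves the last assertion.

Finally, the complex $\CC(\Theta(V_0\oplus B_\bu))$ is the direct sum of its weight components, and the class \eqref{e:product} is homogeneous. Let $N$ exceed its weight. The class then remains nonzero in the quotient $L$ of this complex by the components of weight at least $N$. By \ref{c:detect}, the map $T\to\CC(D_\bu)\to L$ factors through $T/\Fil^N$. As $pL=0$, it extends to $(T/\Fil^N)/p$. By Lemma~\ref{l:comparison}, the map $\rho$ identifies this complex with $(\dR_{S/P}/\Fil^N)/p$ up to quasi-isomorphism.
\end{proof}

\section{Applications and closing remarks}\label{s:applications}

We now return to a finite type map $\vp\colon R\to S$ of noetherian rings, with the factorization through $P=R[t_1,\dots,t_e]$ from \ref{c:dR}.

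\begin{theorem}\label{t:main}
Suppose $\vp$ is not complete intersection at a prime $\fq$ of $S$ containing the prime number $p$. Let $C$ be $\dR_{S/R}$, its Hodge completion, or the derived reduction modulo $p$ or derived $p$-completion of either one. Then $\HH_n(C)\neq0$ for every $n\geqslant1$.
\end{theorem}

\begin{proof}
Let $\fp\subset P$ be the preimage of $\fq$, and fix $n\geqslant1$. By Theorem~\ref{t:exterior} applied to $P_\fp\to S_\fq$, there is an $N$ such that the $P$-linear map
\begin{equation}\label{e:nonzero}
\HH_n(\dR_{S/P})\to\HH_n\bigl((\dR_{S/P}/\Fil^N)/p\bigr)
\end{equation}
is nonzero after localization at $\fp$. So it is nonzero.

Let $A$ and $E$ be as in Lemma~\ref{l:base}. For each of the listed complexes $C$, the canonical map $\dR_{S/R}\to(\dR_{S/R}/\Fil^N)/p$ factors through $C$ by maps of dg $A$-modules. Tensoring with $E$ and using $\epsilon\colon E\to P$ gives maps
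\[
\dR_{S/R}\otimes_AE\to C\otimes_AE\to(\dR_{S/P}/\Fil^N)/p\,.
\]
By the first part of Lemma~\ref{l:base}, their composite induces \eqref{e:nonzero} on $\HH_n$. Hence $\HH_n(C\otimes_AE)\neq0$, and the second part of that lemma gives $\HH_n(C)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Theorem~\ref{t:main} gives the last assertion and the implication (3)$\Rightarrow$(1). The implication (2)$\Rightarrow$(3) is trivial.

Assume (1). At every prime of $P$ one of the hypotheses of Lemma~\ref{l:ci} holds, so $\dR_{S/P}$ has homology only in degree zero. The powers of the ideal $(dt_1,\dots,dt_e)$ define a finite filtration of $\dR_{S/R}$. Its $i$th quotient is a direct sum of $\binom ei$ copies of $\dR_{S/P}$, shifted down by $i$. Thus the homology of $\dR_{S/R}$ lies in degrees $-e,\dots,0$, and (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $\vp$ is locally complete intersection, the comparison map is a quasi-isomorphism by \cite[Theorem~3.27]{Bhatt:padic}. Conversely, crystalline cohomology is the cohomology of a sheaf, so it vanishes in negative degrees. If the comparison map is a quasi-isomorphism, then condition (2) of Theorem~\ref{thmA} holds. Every prime of $S$ contains $p$, so $\vp$ is locally complete intersection.
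\end{proof}

For finitely generated rings no condition on the characteristic remains.

\begin{corollary}
Let $S$ be a finitely generated $\ZZ$-algebra and $n\geqslant1$. Then $S$ is locally complete intersection if and only if $\HH^{-n}(\dR_{S/\ZZ})=0$.
\end{corollary}

\begin{proof}
The complete intersection property passes to localizations, and the maximal ideals of $S$ have finite residue fields. Now apply Theorem~\ref{thmA}.
\end{proof}

The next corollary applies, for instance, to a projective cone over a smooth variety when the cone is not complete intersection at its vertex.

\begin{corollary}
Let $X$ be a scheme of finite type over an algebraically closed field $k$ of characteristic $p>0$. If the set of points at which $X$ is not complete intersection is finite and nonempty, then $\HH^{-n}(X,\dR_{X/k})\neq0$ for every $n\geqslant1$.
\end{corollary}

\begin{proof}
The cohomology sheaves $\mathcal H^i$ of $\dR_{X/k}$ are quasi-coherent on the Frobenius twist of $X$. Their sections over an affine open $\operatorname{Spec}S$ are $\HH^i(\dR_{S/k})$; see \cite[Section~1]{Bhatt:torsion}. By Theorem~\ref{thmA}, for $i<0$ they are nonzero and supported on a finite set of closed points. They have no higher cohomology, so $\HH^{-n}(X,\dR_{X/k})=\Gamma(X,\mathcal H^{-n})\neq0$.
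\end{proof}

\begin{chunk}\label{c:prism}
Let $(\mathfrak S,\mathfrak I)$ be a bounded prism with Frobenius $\phi$, and set $R=\mathfrak S/\mathfrak I$. Write $\Delta_{S/\mathfrak S}$ for the derived prismatic cohomology of an $R$-algebra $S$. The de Rham comparison theorem identifies the $p$-completion of $\Delta_{S/\mathfrak S}\lotimes_{\mathfrak S,\phi}R$ with the $p$-completion of $\dR_{S/R}$; see \cite[Theorem~1.8]{BS} and \cite[Section~5.2]{BL}.
\end{chunk}

\begin{corollary}
In the setting of \ref{c:prism}, assume that $\phi$ is flat and $R$ is noetherian, as for a Breuil--Kisin prism. If $R\to S$ is of finite type and is not complete intersection at some prime containing $p$, then $\Delta_{S/\mathfrak S}$ has nonzero cohomology in at least one of any three consecutive negative degrees.
\end{corollary}

\begin{proof}
The ideal $\mathfrak I$ is invertible and $\phi$ is flat. So, as a complex over $\mathfrak S$ via $\phi$, the cone of $p$ on $R$ is quasi-isomorphic to a complex of flat modules in degrees $0,1,2$. If $\HH_i(\Delta_{S/\mathfrak S})=0$ for $i=n,n+1,n+2$ with $n\geqslant1$, then \ref{c:prism} gives $\HH_{n+2}(\dR_{S/R}/p)=0$. This contradicts Theorem~\ref{t:main}.
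\end{proof}

\begin{remark}
The nonvanishing in Theorem~\ref{thmA} is not caused by infinite flat dimension of the cotangent complex. For a field $k$ of characteristic $p$, the map $k[t]/(t^2)\to k$ has cotangent complex of flat dimension two, and yet its derived de Rham complex has cohomology in every negative degree. The proof uses only one nonzero class in $\operatorname{D}_2$, and the tower on that class does the rest. The same phenomenon for the deviations of closed maps is \cite[Corollary~5.3]{DP}.
\end{remark}

\begin{remark}
Our results concern negative degrees only. Berthelot and Ogus~\cite[Appendix]{BO} gave a fat point whose classical divided power envelope over the Witt vectors has $p$-torsion, which cannot happen for a complete intersection over a perfect field. We do not know whether the absence of such torsion also characterizes complete intersections.
\end{remark}

\end{document}
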